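\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\M}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
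\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\OS}{OS}

\title{Matroidal Schur Algebras, Koszulity and the Jantzen Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the extended matroidal Schur algebra of any matroid, with any complex weights, is standard Koszul, and that its isomorphism class depends only on which connected intervals have total weight zero. We also prove the analogue of the Jantzen conjecture: the Brylawski--Varchenko form cuts out the radical filtration of flag space. The same results follow in large characteristic, with a bound that depends only on the lattice of flats. The main tool is a finite dimensional form of nonabelian Hodge theory that needs no realization of the matroid. Finally, we prove Mautner's conjecture describing perverse sheaves on hypertoric varieties in terms of these algebras.
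\end{abstract}

\maketitle

%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%

Let $M$ be a matroid on a finite set $E$ and let $k$ be a field. In their study of modular perverse sheaves on hypertoric varieties, Braden and Mautner~\cite{BM1,BM2} attached to $M$ quasi-hereditary algebras resembling the Schur algebra. Mautner~\cite{Mau} recently defined an extended version $S_k(M)$ by generators and relations. It has a standard module $\Delta_F$ and a simple module $L_F$ for each flat $F$. The module $\Delta_F$ is the flag space of Schechtman--Varchenko and Brylawski--Varchenko~\cite{SV,BV}, and $L_F$ is its quotient by the radical of their bilinear form.

As in~\cite{BV,BM1}, one may give each $i\in E$ a weight $a_i\in k$. We write $S_k(M,a)$ for the resulting algebra and $a(X)=\sum_{i\in X}a_i$. The weighted algebras are already present in Mautner's family: if $M(m)$ is obtained by replacing each $i$ with $m_i\geq1$ parallel elements, then $S_k(M(m))=S_k(M,m)$.

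The determinant formula of~\cite{BV} decides when $\Delta_F$ is simple~\cite[Theorem 9.1]{Mau}. It leaves three basic questions about the non-semisimple case.
\begin{enumerate}
\item How do the simple characters, and the algebra itself, depend on the weights and on the characteristic?
\item Is there a Koszul grading, and with it a Kazhdan--Lusztig theory? The defining relations are not homogeneous for path length, and the grading in~\cite{Mau} is not positive.
\item Are the layers of the Jantzen filtration of $\Delta_F$ semisimple?
\end{enumerate}
For category $\mathcal O$ the answers are theorems of Soergel~\cite{Soe}, Beilinson--Ginzburg--Soergel~\cite{BGS} and Beilinson--Bernstein~\cite{BB}. We answer all three questions for every matroid, in characteristic zero and in large characteristic.

\medskip

Section~\ref{sec-defn} contains the definitions. Call a pair of flats $F<G$ \textit{resonant} for $a$ if the minor $M^G_F$ is connected and $a(G\setminus F)=0$. Set
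\[ d_{FG}(v)=\sum_j\,[\rad^j\Delta_F/\rad^{j+1}\Delta_F:L_G]\,v^j,\qquad
p_{FG}(v)=\sum_i\dim\Ext^i(\Delta_G,L_F)\,v^i.\]
The numbers $d_{FG}(1)$ are the decomposition numbers, and they determine the simple characters. After some examples in Section~\ref{sec-examples}, we devote Sections~\ref{sec-trace}--\ref{sec-linear} to proving:

\begin{theorem}\label{thm-main}
Let $M$ be any matroid and let $a\in\C^E$.
\begin{enumerate}
\item If $a'\in\C^E$ has the same resonant pairs as $a$, there is an isomorphism $S_\C(M,a)\cong S_\C(M,a')$ preserving the idempotents of the flats. In particular, the simple characters and the polynomials $d_{FG}$, $p_{FG}$ depend only on the set of resonant pairs.
\item The algebra $S_\C(M,a)$ has a Koszul grading for which the left and right standard modules have linear projective resolutions. That is, it is standard Koszul.
\item The matrices $(d_{FG}(v))$ and $(p_{FG}(-v))$ are inverse to each other.
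\end{enumerate}
\end{theorem}

Deforming the weight to $a+tb$ and filtering by the order of vanishing of the bilinear form gives a Jantzen filtration of $\Delta_F$. In Section~\ref{sec-jantzen} we identify it.

\begin{theorem}\label{thm-jantzen}
For any $a\in\C^E$ and $b\in\mathbb R_{>0}^E$, the Jantzen filtration of $\Delta_F$ is its radical filtration. In particular, it does not depend on $b$ and its layers are semisimple.
\end{theorem}

Section~\ref{sec-modular} returns to positive characteristic. The first part of the next theorem is a matroidal analogue of the independence of $p$ theorem of Andersen--Jantzen--Soergel~\cite{AJS}.

\begin{theorem}\label{thm-modular}
For each matroid $M$ there is an integer $\ell_0$ such that the following holds for every algebraically closed field $k$ of characteristic $\ell>\ell_0$.
\begin{enumerate}
\item Theorem~\ref{thm-main} holds over $k$ for all weights, and so for all the algebras $S_k(M(m))$. Each $a\in k^E$ has the same resonant pairs as some weight in $\mathbb Q^E$, and these two weights have the same polynomials $d_{FG}$.
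\item If $1\leq m_i\leq\ell$ for all $i$, then the $\ell$-adic Jantzen filtration~\cite[Section 9]{Mau} of each standard $S_k(M(m))$-module is its radical filtration.
\end{enumerate}
\end{theorem}

\begin{remark}
As with Lusztig's conjecture, the content of Theorem~\ref{thm-modular} lies in multiplicities that grow with $\ell$. We do not compute $\ell_0$, and we prove no such statements for small primes. Some bound is necessary. For $PG(2,q)$ with $a=1$ and $\ell\mid q+1$, every line has weight zero, which in characteristic zero forces $a=0$.
\end{remark}

In Section~\ref{sec-hypertoric} we prove~\cite[Conjecture 1.6]{Mau}, by a short reduction to the theorem of Braden and Mautner. Theorem~\ref{thm-modular} thereby becomes a statement about modular perverse sheaves.

\begin{theorem}\label{thm-hypertoric}
Let $\M$ be the affine hypertoric variety of a unimodular arrangement with matroid $M$, and let $k$ be any field. The category of $S_k(M)$-modules is equivalent to that of torus-equivariant perverse $k$-sheaves on $\M$ that are constructible for the stratification by all flats.
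\end{theorem}

\begin{remark}
When $M$ comes from a complex arrangement, $S_\C(M,a)$-modules are examples of the quivers of Khoroshkin--Varchenko~\cite{KV} and so define $D$-modules. Hodge theory makes our results plausible in that case, although I know of no proof of them in the literature. For a general matroid there is no variety, and we work on the space of quiver representations instead. The Hodge theory of~\cite{AHK} is not used.

Our model is the theory of Corlette and Simpson~\cite{Cor,Sim}. Harmonic metrics come from the Kempf--Ness argument in the form given by King~\cite{King}. A quartic trace identity (Proposition~\ref{prop-trace}) plays the role of the Siu--Sampson formula. It shows that the hyperk\"ahler rotation familiar from quiver varieties~\cite{HKLR,Nak} respects all the relations of $S_\C(M,a)$. The grading then comes from the formality arguments of~\cite{DGMS,GM}. For Verma modules, an algebraic proof of the Jantzen conjecture by a different method was completed by Williamson~\cite{Wil}.
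\end{remark}

%%%%%%%%%%
\section{Weighted matroidal Schur algebra}\label{sec-defn}
%%%%%%%%%%

Loops have no effect on the algebra, so we assume there are none. Let $\cL$ be the lattice of flats, $\rho$ its rank function and $\mu^+$ its unsigned M\"obius function. We write $M^G$ for a restriction and $M_F$ for a contraction. Modules over a field are finite dimensional.

Consider the quiver with vertex set $\cL$ and arrows $u_e:F\to G$ and $d_e:G\to F$ for each cover $e=(F\lessdot G)$. Let $1_F$ be the trivial path at $F$, and put $U=\sum_e u_e$ and $D=\sum_e d_e$.

\begin{definition}
For a commutative ring $k$ and $a\in k^E$, let $S_k(M,a)$ be the quotient of the path algebra by the relations
\[ U^2=D^2=0,\qquad 1_F(UD+DU)1_G=0\ \ (F\neq G),\qquad d_eu_e=a(G\setminus F)1_F\ \ (e=(F\lessdot G)).\]
\end{definition}

Written in components, these are Mautner's flag space and up-down relations, with cardinality replaced by weight. The element $\Omega=UD+DU$ commutes with $U$, $D$ and each $1_F$, so it is central. A module $N$ is the sum of its weight spaces $N^F=1_FN$.

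By~\cite[Theorems 7.2 and 8.4]{Mau}, the algebra $S_\Z(M,m)$ has a triangular basis consisting of paths that first descend and then ascend, and this basis can be chosen independently of $m\in\Z_{>0}^E$. The relations show that the same paths span the algebra over the polynomial ring $\Z[a_i]$. They are independent there, since the coefficients of a linear relation would vanish at every $m$. Hence the triangular decomposition holds for all $k$ and $a$, as do the following consequences~\cite[Sections 7--9]{Mau}.

The standard module $\Delta_F$ is the universal module generated by a vector of weight $F$ killed by $D$. Its weight space $\Delta_F^G$ is free of rank $\mu^+(F,G)$, and $\Omega$ acts on it by $a(E\setminus F)$. It coincides with the module $\Delta_\varnothing$ for $M_F$. It carries a symmetric bilinear form whose radical is the largest submodule with zero $F$-weight space. Over a field, $S_k(M,a)$ is quasi-hereditary. Exchanging $u_e$ and $d_e$ then gives a duality that fixes each $L_F$ and takes $\Delta_F$ to the costandard module $\nabla_F$.

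For the rest of this section $k$ is a field. Recall~\cite{OS} that the Orlik--Solomon algebra $\OS(M)$, with generators $e_i$, is graded by flats, and that its $G$-component has dimension $\mu^+(\varnothing,G)$. The derivation $\partial$ with $\partial e_i=1$ makes it an exact complex if $\rho(M)>0$.

\begin{lemma}\label{lem-OS}
We have $\nabla_F\cong\OS(M_F)$, with $U$ acting by multiplication by $\omega=\sum_{i\notin F}a_ie_i$ and $D$ acting by $\partial$.
\end{lemma}

\begin{proof}
The operators $\omega$ and $\partial$ square to zero and their anticommutator is a scalar. If $X\lessdot Y$, $w$ has weight $X$ and $i\in Y\setminus X$, then the $X$-component of $\partial(e_iw)$ is $w$. So the relations hold. Since $\partial$ is injective on each weight space other than that of $F$, the dual module is a quotient of $\Delta_F$. The dimensions agree.
\end{proof}

For a flat $G$, discarding all other vertices and arrows makes $N_{\leq G}=\bigoplus_{X\leq G}N^X$ a module over $S_k(M^G,a)$. We regard $(N_{\leq G},D)$ as a complex with $N^X$ in degree $\rho(G)-\rho(X)$.

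\begin{lemma}\label{lem-ext}
There are natural isomorphisms $H^i(N_{\leq G},D)\cong\Ext^i(\Delta_G,N)$.
\end{lemma}

\begin{proof}
The two sides are $\delta$-functors that agree for $i=0$. By Lemma~\ref{lem-OS} the left side vanishes for $i>0$ on every $\nabla_F$, and hence on injective modules.
\end{proof}

\begin{lemma}\label{lem-link}
If $L_G$ is a composition factor of $\Delta_F$, there is a chain $F=F_0<\dots<F_s=G$ in which each consecutive pair is resonant.
\end{lemma}

\begin{proof}
Let $C$ be a connected component of $M^G_F$. Let $U_C$ and $D_C$ be the sums of the arrows attached to the covers $X\lessdot Y$ in $[F,G]$ with $Y\setminus X\subseteq C$. The module $(\nabla_F)_{\leq G}=\OS(M^G_F)$ is the graded tensor product of the algebras of the components, so $U_CD_C+D_CU_C$ acts on it by $a(C)$. All arrows act by zero on its subquotient $(L_G)_{\leq G}$. Thus $a(C)=0$, and we obtain the chain by adding the components to $F$ one at a time.
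\end{proof}

\begin{definition}
A nonempty set $\Lambda\subseteq\cL$ is \textit{saturated} for $a$ if $a(F)$ is the same for all $F\in\Lambda$, and $G\in\Lambda$ whenever $F\in\Lambda$ and $F<G$ is resonant. Let $\cC_\Lambda(a)$ be the category of modules all of whose composition factors are among the $L_F$, $F\in\Lambda$.
\end{definition}

By Lemma~\ref{lem-link} and reciprocity, the highest weight order may be replaced by the order generated by the resonant pairs. A saturated set is an ideal for this order. So $\cC_\Lambda(a)$ is a highest weight category with standard and costandard objects $\Delta_F$ and $\nabla_F$, $F\in\Lambda$~\cite{CPS}. The classes of the equivalence relation generated by resonance, which we call \textit{linkage classes}, are saturated. The category of all modules is the direct sum of the corresponding categories $\cC_\Lambda(a)$.

%%%%%%%%%%
\section{Examples}\label{sec-examples}
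%%%%%%%%%%

These examples illustrate the theorems and are not used in the proofs. By~\cite[Theorem 4.16]{BV}, the determinant of the form on $\Delta_F^G$ is $\prod_{F<X\leq G}a(X\setminus F)^{\beta(M^X_F)\mu^+(X,G)}$, where $\beta$ is Crapo's invariant.

\begin{example}
If $a=0$, the algebra is graded by path length and each $L_F$ is one-dimensional. For $F\leq G$ we get $d_{FG}=\mu^+(F,G)v^{\rho(G)-\rho(F)}$ and $p_{FG}=v^{\rho(G)-\rho(F)}$. Theorem~\ref{thm-main}(3) is then M\"obius inversion.
\end{example}

\begin{example}\label{ex-generic}
Suppose that $M$ is connected and $E$ is its only nonempty connected flat of weight zero. Then $\rad\Delta_\varnothing$ is a direct sum of copies of $L_E$. Theorem~\ref{thm-jantzen} and the determinant formula give $d_{\varnothing E}=\beta(M)v$.
\end{example}

\begin{example}
Let $M=M(K_4)$. Let $a$ be constant on each of the three perfect matchings, with three nonzero values that sum to zero. The smallest saturated set containing $\varnothing$ consists of $\varnothing$, the four triangles $T$, and $E$. We have $d_{\varnothing T}=p_{TE}=v$.

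The submodule $L_\varnothing\subset\OS(M)$ contains the degrees $0$ and $1$, and the annihilator of $\omega$ in degree $1$ is two-dimensional~\cite{Falk}. Lemma~\ref{lem-ext} and duality give $p_{\varnothing E}=cv+v^2$ for some $c$. By inversion, $d_{\varnothing E}=cv+3v^2$. The determinant on $\Delta_\varnothing^E$ vanishes to order $6$, so $c=0$ by Theorem~\ref{thm-jantzen}. Thus the layers of $\Delta_\varnothing$ are $L_\varnothing$, $\bigoplus_TL_T$ and $L_E^{\oplus3}$.
\end{example}

%%%%%%%%%%
\section{Trace identity}\label{sec-trace}
%%%%%%%%%%

From here through Section~\ref{sec-jantzen} the field is $\C$. Fix a vector space $N=\bigoplus_{F\in\cL}N^F$ and let $\g=\bigoplus_F\End(N^F)$. For $\phi\in\End(N)$, write $\phi^{\rm d}\in\g$ for its block diagonal part and $\phi^{\rm o}=\phi-\phi^{\rm d}$. Let $\cX$ be the vector space of all representations $x=(U,D)$ of the quiver on $N$, with no relations imposed. Define a quadratic map
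\begin{gather*}
R:\cX\to\cY=\End(N)^{\oplus3}\oplus\bigoplus_{F\lessdot G}\End(N^F)\oplus\g,\\
R(x)=\big(U^2,\ D^2,\ (UD+DU)^{\rm o},\ (d_eu_e)_e,\ \mu(x)\big),\qquad \mu(x)=(UD-DU)^{\rm d}.
\end{gather*}
We polarize by $R(x,x')=R(x+x')-R(x)-R(x')$, and likewise for $\mu$.

A \textit{potential} is a pair $\alpha=(c,a)\in\C\oplus\C^E$. We call $a$ its weight and write $\alpha(F)=c+a(F)$. Let $\mu_\alpha\in\g$ act on $N^F$ by $2\alpha(F)-\alpha(E)$, and set
\[ R_\alpha=\big(0,\ 0,\ 0,\ (\alpha(G)-\alpha(F))_{F\lessdot G},\ \mu_\alpha\big).\]
The sets $G\setminus F$ for $G\gtrdot F$ partition $E\setminus F$, so on a module $(DU)^{\rm d}$ acts on $N^F$ by $a(E\setminus F)$. It follows that $R(x)=R_\alpha$ if and only if $x$ is an $S_\C(M,a)$-module on which $\Omega$ acts by $\alpha(E)$. In that case
\begin{equation}\label{eq-UD}
(UD)^{\rm d}=\alpha(F)\quad\text{on }N^F.
\end{equation}
The modules $\Delta_F$ and $L_F$ satisfy $R(x)=R_\alpha$ when $\alpha(F)=0$.

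Let $q$ be the symmetric bilinear form on $\cY$ such that, for $y=(A,B,C,(p_e),\nu)$,
\[ q(y,y)=-2\tr(AB)+\tr(C^2)+2\sum_e\tr(p_e^2)-\tr(\nu^2).\]

\begin{proposition}\label{prop-trace}
For every $x\in\cX$ and every potential $\alpha$,
\[ q(R(x),R(x))=0\qquad\text{and}\qquad q(R_\alpha,R(x))=0.\]
\end{proposition}

\begin{proof}
Write $UD=Z+Z'$ and $DU=P+P'$, where $Z$ and $P$ are the diagonal parts. Then
\[\tr(U^2D^2)=\tr(UD\cdot DU)=\tr(ZP)+\tr(Z'P').\]
Consider closed paths $F\lessdot G\gtrdot F'\lessdot G'\gtrdot F$. Summing traces over those with $G=G'$ gives $\tr(Z^2)$. Summing over those with $F\neq F'$ gives $\tr(P'^2)$. Since $F\neq F'$ forces $G=G'=F\vee F'$, we get the first of the equalities
\[\tr(Z^2)=\tr(P'^2)+\sum_e\tr\big((d_eu_e)^2\big),\qquad \tr(P^2)=\tr(Z'^2)+\sum_e\tr\big((d_eu_e)^2\big).\]
The second follows in the same way using meets. Hence
\[ q(R(x),R(x))=-2\tr(ZP)+\tr(Z^2)+\tr(P^2)-\tr\big((Z-P)^2\big)=0.\]
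For the other identity, each cover $e=(F\lessdot G)$ contributes $2(\alpha(G)-\alpha(F))\tr(d_eu_e)$ to $\tr(\mu_\alpha\mu(x))$.
\end{proof}

Polarizing the first identity gives
\begin{multline}\label{eq-four}
q(R(x_1,x_2),R(x_3,x_4))+q(R(x_1,x_3),R(x_2,x_4))\\ +q(R(x_1,x_4),R(x_2,x_3))=0.
\end{multline}
If $g\in\g$ commutes with $x_1$, then $gR(x_1,x_2)=R(x_1,gx_2)$. So the second identity gives
\begin{equation}\label{eq-two}
q(gR_\alpha,R(x_1,x_2))=0\qquad\text{whenever }[x_1,g]=0.
\end{equation}
We will also use the Leibniz rule
\begin{equation}\label{eq-leibniz}
R([x_1,g],x_2)+R(x_1,[x_2,g])=[R(x_1,x_2),g]\qquad(g\in\g).
\end{equation}

%%%%%%%%%%
\section{Harmonic modules}\label{sec-harmonic}
%%%%%%%%%%

A \textit{metric} on $N$ is a Hermitian inner product for which the $N^F$ are orthogonal. It gives Hilbert--Schmidt inner products on $\g$ and $\cX$. Define antilinear maps on $\cX$ and $\cY$ by
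\[ J(U,D)=(D^*,-U^*),\qquad (A,B,C,(p_e),\nu)^*=(-B^*,-A^*,C^*,(p_e^*),\nu^*).\]
Then $J$ is antiunitary, $J^2=-1$ and $R_\alpha^*=R_{\bar\alpha}$. Put $\|y\|_\circ^2=\|A\|^2+\|B\|^2+\|C\|^2+2\sum_e\|p_e\|^2$. Direct substitution gives
\begin{gather}
R(Jx,Jx')=-R(x,x')^*,\qquad q(y,y^*)=\|y\|_\circ^2-\|\nu\|^2,\label{eq-real}\\
\langle x',[x,g]\rangle=\langle\mu(Jx,x'),g\rangle\qquad(g\in\g).\label{eq-adjoint}
\end{gather}
We have $\mu(x,Jx)=([U^*,U]+[D^*,D])^{\rm d}$. So if $\pi\in\g$ is the orthogonal projection onto an $x$-stable graded subspace, then
\begin{equation}\label{eq-proj}
\tr(\pi\,\mu(x,Jx))=-\|[x,\pi]\|^2.
\end{equation}

\subsection{Existence}
Fix a nonempty set $\Lambda\subseteq\cL$. Let $V$ be the space of real potentials vanishing on $\Lambda$ and $V_\C$ its complexification. Call $\alpha\in V_\C$ \textit{regular} if $\Lambda$ is saturated for its weight. This amounts to finitely many conditions of the form $\alpha(G)\neq0$.

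Call $N$ \textit{admissible} if its dimension vector is an integer combination of those of the $\Delta_F$, $F\in\Lambda$. In that case
\begin{equation}\label{eq-chern}
\tr\mu_\alpha=0\quad\text{and}\quad q(R_\alpha,R_\alpha)=0\qquad\text{for all }\alpha\in V_\C.
\end{equation}
Indeed, both expressions are linear in the dimension vector. For $N=\Delta_F$ they vanish because $R_\alpha$ is of the form $R(x)$. If $\alpha$ is regular with weight $a$, unitriangularity of the decomposition matrix shows that an $S_\C(M,a)$-module is admissible exactly when it lies in $\cC_\Lambda(a)$.

\begin{definition}
Let $\alpha\in V_\C$ and $\beta\in V$. A representation $x$ on a space with a metric is \textit{harmonic of type} $(\alpha,\beta)$ if $R(x)=R_\alpha$ and $R(x,Jx)=R_\beta$.
\end{definition}

The second condition consists of many more equations than a choice of metric could be expected to solve. The trace identity shows that its last component implies all the others.

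\begin{theorem}\label{thm-metric}
Let $\alpha$ be regular, $\beta\in V$ and $F\in\Lambda$. Then $L_F$ has a metric for which it is harmonic of type $(\alpha,\beta)$.
\end{theorem}

\begin{proof}
Let $x$ be the module structure on $N=L_F$ and choose any metric. On the group $\mathbf G=\prod_XGL(N^X)/\C^\times$ consider the function
\[ g\mapsto\|gxg^{-1}\|^2+\sum_X(2\beta(X)-\beta(E))\log|\det g_X|^2.\]
Since $\tr\mu_\beta=0$, the sum is a real combination of functions $\log|\chi|$ for characters $\chi$ of $\mathbf G$. The orbit of a simple representation is closed~\cite{King} and has trivial stabilizer, so the orbit map embeds $\mathbf G$ as a closed subvariety of $\cX$. Each $\chi^{\pm1}$ is therefore the restriction of a polynomial, and the sum is $O(\log(2+\|gxg^{-1}\|))$. So the function attains a minimum. After changing the metric we may assume that it does so at $g=1$. Differentiating in Hermitian directions and using~\eqref{eq-adjoint} gives $\mu(x,Jx)=\mu_\beta$.

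Now set
\[ y=R(x,Jx)-R_\beta=R(x+Jx)-R_{\alpha+\beta-\bar\alpha}.\]
By the first expression, $y^*=y$ and the last component of $y$ is zero. By the second, Proposition~\ref{prop-trace} and~\eqref{eq-chern} give $q(y,y)=0$. Hence $y=0$ by~\eqref{eq-real}.
\end{proof}

\subsection{Rotation}
A unit quaternion $z=z_0+z_1J$ acts on $\cX$ by $zx=z_0x+z_1Jx$. If $x$ is harmonic of type $(\alpha,\beta)$, expanding shows that $zx$ is harmonic of type $(\alpha_z,\beta_z)$, where
\begin{equation}\label{eq-rotate}
\alpha_z=z_0^2\alpha+z_0z_1\beta-z_1^2\bar\alpha,\qquad
\beta_z=(|z_0|^2-|z_1|^2)\beta-4\operatorname{Re}(z_0\bar z_1\alpha).
\end{equation}
These formulas are the usual rotation action on $V_\C\oplus V\cong\mathbb R^3\otimes V$.

\begin{lemma}\label{lem-rotate}
Let $x$ be a harmonic structure on $L_F$ as in Theorem~\ref{thm-metric}. If $\alpha_z$ is regular, then $zx$ is the simple module $L_F$ for the weight of $\alpha_z$.
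\end{lemma}

\begin{proof}
The module $zx$ is admissible. As $\alpha_z$ is regular, so is each of its submodules. If $\pi$ is the projection onto a submodule, then $\tr(\pi\mu_{\beta_z})=0$ by~\eqref{eq-chern}. By~\eqref{eq-proj}, $\pi$ commutes with $zx$. Being self-adjoint, it also commutes with $J(zx)$, and hence with $x$. So $\pi$ is $0$ or $1$, and $zx$ is simple. Its smallest weight is $F$.
\end{proof}

\subsection{K\"ahler identities}
Let $x$ be harmonic. Define two pairs of maps $\g\to\cX\to\cY$ by
\[ \delta'g=[x,g],\quad \delta'\xi=R(x,\xi),\qquad \delta''g=[Jx,g],\quad\delta''\xi=R(Jx,\xi).\]
The components of $R(x)$, $R(x,Jx)$ and $R(Jx)$ are scalar on each weight space. So~\eqref{eq-leibniz} gives
\[\delta'\delta'=\delta''\delta''=\delta'\delta''+\delta''\delta'=0.\]
Let $\delta'^*,\delta''^*:\cX\to\g$ be the adjoints. By~\eqref{eq-adjoint}, the last components of $\delta'\xi$ and $\delta''\xi$ are $-\delta''^*\xi$ and $\delta'^*\xi$. Taking last components above, we find that $\delta'\g\perp\delta''\g$ and that $\delta'^*\delta'=\delta''^*\delta''$ on $\g$. Call this operator $\Box$. Its kernel $\h$ is the commutant of $x$ and also that of $Jx$, so $\h$ is closed under adjoints.

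Let $\cH=\{\xi\in\cX\mid\delta'\xi=\delta''\xi=0\}$, and define $\cK$ by the orthogonal decomposition
\[\cX=\cH\oplus\delta'\g\oplus\delta''\g\oplus\cK.\]
The formulas
\begin{equation}\label{eq-J}
\delta'J\xi=(\delta''\xi)^*,\qquad\delta''J\xi=-(\delta'\xi)^*,\qquad J\delta'g=-\delta''(g^*)
\end{equation}
show that $J$ preserves $\cH$ and $\cK$.

\begin{lemma}\label{lem-kahler}
Let $\xi,\eta\in\cX$.
\begin{enumerate}
\item If $\delta'\xi=0$ and $\delta'^*\xi=0$, then $\xi\in\cH$.
\item The pairing $(\kappa,\kappa')\mapsto q(\delta'\kappa,\delta''\kappa')$ on $\cK$ is nondegenerate.
\item We have $q(\delta''\xi,\delta''\eta)=0$. If $\delta''\xi=0$, then also $q(R(\xi),\delta''\eta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply~\eqref{eq-four} to $(x,Jx,\xi,J\xi)$. The first term vanishes by~\eqref{eq-two}. By~\eqref{eq-J} and~\eqref{eq-real}, what remains is
\[\|\delta'\xi\|_\circ^2+\|\delta'^*\xi\|^2=\|\delta''\xi\|_\circ^2+\|\delta''^*\xi\|^2.\]
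This proves (1). For $\kappa\in\cK$ the last component of $\delta'\kappa$ is zero, so $q(\delta'\kappa,\delta''J\kappa)=-\|\delta'\kappa\|_\circ^2$. By (1) this vanishes only for $\kappa=0$, which proves (2). For (3), apply~\eqref{eq-four} to $(Jx,Jx,\xi,\eta)$, using~\eqref{eq-two} again, and to $(Jx,\eta,\xi,\xi)$.
\end{proof}

Write $[y]$ for the class of $y$ in $\cY/(\delta'\cX+\delta''\cX)$. The last component of an element of $\delta'\cX+\delta''\cX$ lies in $\h^\perp$. Therefore
\begin{equation}\label{eq-class}
\text{the projection to $\h$ of the last component of $y$ depends only on $[y]$.}
\end{equation}
If $h\in\cH$ and $f\in\g$, then $R(h+\delta''f)-R(h)=R(\eta,\delta''f)$ with $\eta=h+\frac12\delta''f$. As $\delta''\eta=0$, this equals $-\delta''[\eta,f]$ by~\eqref{eq-leibniz}. Thus
\begin{equation}\label{eq-exact}
[R(h+\delta''f)]=[R(h)].
\end{equation}

%%%%%%%%%%
\section{Graded model}\label{sec-graded}
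%%%%%%%%%%

Fix a regular $\alpha\in V_\C$ with weight $a$, an element $\beta\in V$, and harmonic metrics of type $(\alpha,\beta)$ on the $L_F$, $F\in\Lambda$. For a collection of vector spaces $W=(W_F)_{F\in\Lambda}$, let $x$ be the semisimple module structure on
\[ N=\bigoplus_{F\in\Lambda}L_F\otimes W_F.\]
It is harmonic for any inner products on the $W_F$, and $\h=\bigoplus_F\End(W_F)$. Each of the spaces $\g,\h^\perp,\cX,\cH,\cK,\cY$ is a sum over pairs $(F,G)$ of a space independent of $W$ tensored with $\Hom(W_F,W_G)$. The maps $\delta',\delta''$ and their adjoints act on the first factors.

In particular, an element $h\in\cH$ is the same as a representation on $W$ of a fixed quiver with vertex set $\Lambda$. The coefficients of $[R(h)]$ are fixed linear combinations of paths of length two. Given commuting elements $\tau=(\tau_0,(\tau_i)_{i\in E})$ of $\g$, define $R_\tau$ and $\mu_\tau$ as before, using $\tau(F)=\tau_0+\sum_{i\in F}\tau_i$.

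\begin{definition}
Let $\widetilde Q$ be the path algebra of this quiver over the polynomial ring $\C[\tau]$, modulo the relations
\[ [R(h)]=[R_\tau].\]
It is graded, with the arrows in degree $1$ and the variables $\tau$ in degree $2$. Let $Q=\widetilde Q/(\tau_i\mid i\in E)$.
\end{definition}

Call a $\widetilde Q$-module \textit{nilpotent} if it is killed by all elements of large enough degree. On the other side, consider the algebra $S_{\C[\tau_i]}(M,(a_i+\tau_i))$, where $i$ runs over $E$. Let $\widetilde\cC$ be the category of its finite dimensional modules whose composition factors are among the $L_F$, $F\in\Lambda$, with the $\tau_i$ acting on $L_F$ by zero. On such a module $y$ put $\tau_0=\Omega-\alpha(E)-\sum_i\tau_i$. The defining relations then read
\begin{equation}\label{eq-MC}
R(y)=R_\alpha+R_\tau,\qquad [y,\tau]=0.
\end{equation}

\begin{theorem}\label{thm-formal}
There is an equivalence $\Psi$ from finite dimensional nilpotent $\widetilde Q$-modules to $\widetilde\cC$. It sends $(W,h,\tau)$ to $(N,\,x+h+\delta''f,\,\tau)$ for a certain $f\in\h^\perp$, and a morphism $\phi$ to $1\otimes\phi$.
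\end{theorem}

\begin{proof}
A $\Z$-grading of $W$ induces gradings of all the spaces above, for which $R$, $q$, $\delta'$, $\delta''$ and $\Box$ are homogeneous. Call an element \textit{positive} if all its homogeneous components have positive degree.

\textit{Construction.} Given a nilpotent module, split a composition series to obtain a grading of $W$ for which $h$ and $\tau$ are positive. Let $\operatorname{pr}$ be the projection onto $\h^\perp$. The equation
\begin{equation}\label{eq-f}
\Box f=\operatorname{pr}\big(\mu(h+\delta''f)-\mu_\tau\big)
\end{equation}
has a unique positive solution $f\in\h^\perp$, because it determines each component of $f$ from those of lower degree. This solution is reached by iteration starting from $0$. So it does not depend on the grading, and it commutes with every element of $\h$ that commutes with $h$ and $\tau$. In particular it commutes with $\tau$.

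Put $\xi=h+\delta''f$ and $y=x+\xi$. We must show that
\[\Theta=R(y)-R_\alpha-R_\tau=\delta'\delta''f+R(\xi)-R_\tau\]
is zero. By~\eqref{eq-exact}, $[\Theta]=0$. So $\Theta=\delta'\delta''g+\delta'\kappa_1+\delta''\kappa_2$ with $g\in\h^\perp$ and $\kappa_1,\kappa_2\in\cK$. Its last component is $-\Box g$, and hence $g=0$ by~\eqref{eq-f}.

By Lemma~\ref{lem-kahler}(3) and~\eqref{eq-two}, each of $\delta'\delta''f=-\delta''\delta'f$, $R(\xi)$, $R_\tau$ and $\delta''\kappa_2$ is $q$-orthogonal to $\delta''\cK$. Hence so is $\delta'\kappa_1$, and $\kappa_1=0$ by Lemma~\ref{lem-kahler}(2).

Finally, let $\kappa\in\cK$. From~\eqref{eq-four} for $(y,y,y,\kappa)$ and from~\eqref{eq-two} we get $q(\Theta,R(y,\kappa))=0$. That is,
\[ q(\delta''\kappa_2,\delta'\kappa)+q(\delta''\kappa_2,R(\xi,\kappa))=0.\]
Suppose the lowest nonzero component of $\kappa_2$ has degree $j$. For $\kappa$ of degree $-j$ the second term vanishes, because $\xi$ is positive. This contradicts Lemma~\ref{lem-kahler}(2). So $\Theta=0$, and $y$ defines an object of $\widetilde\cC$.

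\textit{Morphisms.} We first observe:
\begin{itemize}
\item[$(*)$] If $\xi$ is positive, $\delta'^*\xi=0$ and $g\in\g$ commutes with $x+\xi$, then $g\in\h$.
\end{itemize}
To see this, write $g=g_0+g_1\in\h\oplus\h^\perp$. Since $\delta'^*[\xi,g_0]=[\delta'^*\xi,g_0]=0$, applying $\delta'^*$ to $[x+\xi,g]=0$ gives $\Box g_1+\delta'^*[\xi,g_1]=0$. Looking at the lowest component shows that $g_1=0$.

By $(*)$, an endomorphism of $\Psi W$ lies in $\h$. It then commutes with $\xi$, and so with the component $h$ of $\xi$. Conversely, an endomorphism of $(W,h,\tau)$ commutes with $f$. So $W$ and $\Psi W$ have the same endomorphisms. Applying this to direct sums shows that $\Psi$ is a fully faithful functor.

\textit{Essential surjectivity.} Split a composition series of an object of $\widetilde\cC$, compatibly with weight spaces. This identifies it with $(N,x+\xi,\tau)$ for a graded $W$, with $\xi$ and $\tau$ positive. Conjugating by $1+g$, for $g\in\g$ of degree $j>0$, changes the degree $j$ component of $\xi$ by $\delta'g$ and fixes the lower ones. Inductively we may therefore assume $\delta'^*\xi=0$. By $(*)$, the operators $\tau$ then lie in $\h$.

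Write $\xi=\xi_0+\kappa$, where $\xi_0=h+\delta''f$ with $h\in\cH$, $f\in\h^\perp$ and $\kappa\in\cK$. Equation~\eqref{eq-MC} says that $\delta'\xi+R(\xi)=R_\tau$. Pairing with $\delta''\kappa'$ for $\kappa'\in\cK$, as above, gives
\[ q(\delta'\kappa,\delta''\kappa')+q(R(\xi_0,\kappa)+R(\kappa),\delta''\kappa')=0.\]
The lowest component argument shows that $\kappa=0$. Now~\eqref{eq-exact} gives $[R(h)]=[R_\tau]$, and the last component of~\eqref{eq-MC} gives~\eqref{eq-f}. So our object is $\Psi(W,h,\tau)$.
\end{proof}

By~\eqref{eq-class}, the relations of $Q$ express $\tau_0$ as a combination of paths of length two. So $Q$ is generated in degrees $0$ and $1$. The functor $\Psi$ matches nilpotent $Q$-modules with objects of $\cC_\Lambda(a)$, which have bounded Loewy length. Applying this to the modules $Q/Q_{\geq j}$ shows that $Q$ is finite dimensional. Thus
\[\Psi:Q\text{-mod}\xrightarrow{\ \sim\ }\cC_\Lambda(a),\qquad\rad^jQ=Q_{\geq j}.\]

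\begin{proof}[Proof of Theorem~\ref{thm-main}(1)]
The spaces $\cH$ and $\delta'\cX+\delta''\cX$ depend only on the complex span of $x$ and $Jx$, which is unchanged by rotation. So if $\alpha_z$ is regular, Lemma~\ref{lem-rotate} shows that the same algebra $Q$ describes $\cC_\Lambda$ for both $\alpha$ and $\alpha_z$. The resulting equivalence preserves underlying $\cL$-graded vector spaces.

Any two regular potentials are joined by at most three such steps. Taking $\beta=0$ and $(z_0,z_1)=(e^{i\theta},ie^{-i\theta})/\sqrt2$ gives $\alpha_z=\operatorname{Re}(e^{2i\theta}\alpha)$, which is regular for generic $\theta$. If $\alpha$ and $\alpha'$ are real, taking $\beta=2\alpha'$ and $z_0=z_1=1/\sqrt2$ gives $\alpha_z=\alpha'$.

If $a$ and $a'$ have the same resonant pairs, they have the same linkage classes. For each class, both are weights of regular potentials. Summing over classes gives an equivalence of module categories that commutes with the forgetful functors to $\cL$-graded vector spaces. Each algebra, with its idempotents, is recovered as the endomorphisms of the forgetful functor to vector spaces.
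\end{proof}

%%%%%%%%%%
\section{Linear resolutions}\label{sec-linear}
%%%%%%%%%%

We keep the notation of the previous section and use $\Psi$ to view $\Delta_G$ and $\nabla_G$ as $Q$-modules.

\begin{proposition}\label{prop-linear}
The left and right standard $Q$-modules have linear projective resolutions.
\end{proposition}

\begin{proof}
Fix $G\in\Lambda$ and let $(U,D)$ be the truncation of $x$ to $N_{\leq G}$. By~\eqref{eq-UD}, the element $\Omega$ for $M^G$ acts on the truncation of $zx$ by $\alpha_z(G)=0$. Writing braces for anticommutators, we get
\[(z_0D-z_1U^*)^2=0,\qquad\{z_0U+z_1D^*,\,z_0D-z_1U^*\}=0\]
for all $z$. Thus $D'=D$ and $D''=-U^*$ are anticommuting differentials with
\[\{D',D''^*\}=0,\qquad\{D',D'^*\}=\{D'',D''^*\}.\]
Let $\HH$ be the kernel of this common Laplacian. On each of its other eigenspaces, $D'$, $D''$ and their adjoints generate a Clifford algebra, so that eigenspace is free over the exterior algebra on $D'$ and $D''$. It follows, as in~\cite{DGMS}, that the maps
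\begin{equation}\label{eq-qis}
N_{\leq G}\hookleftarrow\ker D''\twoheadrightarrow\ker D''/\im D''=\HH
\end{equation}
are quasi-isomorphisms for $D'$, which acts on $\HH$ by zero. The degree $i$ part of $\HH$ has the form $\bigoplus_F\HH^i_F\otimes W_F$, and $\HH^i_F\cong\Ext^i(\Delta_G,L_F)$ by Lemma~\ref{lem-ext}.

Now let $(W,h)$ be a $Q$-module, and write $h=(U_h,D_h)$. The differential of $(\Psi W)_{\leq G}$ is $D'+D_h+[D'',f]$. It anticommutes with $D''$, because $\delta''h=0$. So the maps~\eqref{eq-qis} are also chain maps for this differential. They remain quasi-isomorphisms, as one sees by filtering by the degree on $W$ for which $h$ and $f$ are positive. The term $[D'',f]$ maps $\ker D''$ into $\im D''$. Hence the differential on $\HH$ is induced by $D_h$ alone, and is linear in the arrows.

Consequently $\HH=\Hom_Q(P_\bullet,W)$, naturally in $W$, for a complex
\[ P_i=\bigoplus_FQ1_F\otimes(\HH^i_F)^*\]
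whose differentials have entries in $Q_1$. We have shown that $H^i\Hom_Q(P_\bullet,W)\cong H^i((\Psi W)_{\leq G},D)$. If $W$ is injective, $\Psi W$ has a costandard filtration and these groups vanish for $i>0$. So $P_\bullet$ is a resolution. The case $i=0$ shows that it resolves $\Delta_G$.

The same argument with $U$ and $D^*$ in place of $D'$ and $D''$ gives a linear complex $P'_\bullet$ of projective right modules such that $P'_\bullet\otimes_QW$ computes the homology of $((\Psi W)_{\leq G},U)$. By Lemma~\ref{lem-ext} and duality, this homology is $\Ext^\bullet(\Psi W,\nabla_G)^*$. For $W=Q$, which has a standard filtration, it is concentrated in degree zero. So $P'_\bullet$ resolves the linear dual of $\nabla_G$, which is the right standard module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(2) and (3)]
By a theorem of \'Agoston--Dlab--Luk\'acs~\cite{ADL}, a graded quasi-hereditary algebra is Koszul if its left and right standard modules have linear projective resolutions. So $Q$ is standard Koszul. For a linkage class $\Lambda$, the corresponding direct factor of $S_\C(M,a)$ is $\bigoplus_{F,G}L_F\otimes1_FQ1_G\otimes L_G^*$, and it inherits the grading. This proves (2).

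The graded $Q$-module $\nabla_H$ has its socle in degree $0$ and its $j$th socle layer in degree $-j$. By duality, the multiplicities in these layers are recorded by the $d_{HF}$. The differential of $\Hom_Q(P_\bullet,\nabla_H)$ preserves $i+j$. The cohomology is zero unless $G=H$, when it is one-dimensional with $i=j=0$. The graded Euler characteristic gives $\sum_Fd_{HF}(v)p_{FG}(-v)=\delta_{HG}$.
\end{proof}

%%%%%%%%%%
\section{Jantzen filtration}\label{sec-jantzen}
%%%%%%%%%%

The $n$th term of the Jantzen filtration is the image, at $t=0$, of the radical of the form on the standard module over $\C[t]/t^n$. After contracting $F$ we need only treat $\Delta_\varnothing$. So Theorem~\ref{thm-jantzen} is the case $\tilde a=a+tb$ of the next result. The extra generality is needed in Section~\ref{sec-modular}.

Fix $a\in\C^E$ and let $\Lambda$ be the smallest saturated set containing $\varnothing$. We regard weights as potentials with $c=0$.

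\begin{theorem}\label{thm-arc}
Let $b\in\mathbb R^E_{>0}$ and $n\geq1$. Suppose that $\tilde a\in(\C[t]/t^n)^E$ reduces to $a$ and that $\tilde a(G)=tb(G)$ for all $G\in\Lambda$. Then the radical of the form on the module $\Delta_\varnothing$ for $\tilde a$ has image $\rad^n\Delta_\varnothing$ at $t=0$.
\end{theorem}

We will degenerate a family of harmonic modules to a semisimple one. The first order term of the degeneration contains both the standard module and its dual.

\begin{proof}
\textit{Step 1: a harmonic family.} Let $\eps>0$ and apply Section~\ref{sec-harmonic} to the set $\{\varnothing\}$ and the type $(\alpha,\beta)=(a,-\eps b)$. Since $b>0$, formula~\eqref{eq-rotate} shows that for generic $z$ we have $\alpha_z(G)\neq0$ for all $G\neq\varnothing$. For such $z$ the module $\Delta_\varnothing$ is simple, and by Theorem~\ref{thm-metric} it has a harmonic metric of type $(\alpha_z,\beta_z)$. Rotating back gives a harmonic representation $x_\eps=(U_\eps,D_\eps)$ of type $(a,-\eps b)$. We place all the $x_\eps$ on one Hermitian space $N$ with the dimension vector of $\Delta_\varnothing$.

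The $x_\eps$ remain bounded as $\eps\to0$. Otherwise a subsequence of $x_\eps/\|x_\eps\|$ would converge to a nonzero harmonic representation of type $(0,0)$. By~\eqref{eq-proj} this is a semisimple $S_\C(M,0)$-module. But $S_\C(M,0)$ is graded by path length, so its arrows act by zero on semisimple modules.

Pass to a sequence $\eps\to0$ along which $x_\eps$ converges to some $x=(U,D)$. Then $x$ is harmonic of type $(a,0)$, and semisimple by~\eqref{eq-proj}. Its commutant is closed under adjoints, so there is a unitary decomposition
\[ N=\bigoplus_{F\in\Lambda}L_F\otimes W_F,\qquad\dim W_F=[\Delta_\varnothing:L_F].\]
We apply Section~\ref{sec-graded} to $\Lambda$ and these harmonic metrics, choosing any harmonic metric of type $(a,0)$ when $W_F=0$.

\textit{Step 2: the first order term.} Replace $x_\eps$ by a unitary conjugate closest to $x$, and put $\eta=x_\eps-x$. Then $\eta\to0$. Minimality gives $\operatorname{Re}\langle\eta,\delta'g\rangle=0$ for skew-Hermitian $g$, so $\delta'^*\eta$ is Hermitian. The harmonic equations are
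\begin{equation}\label{eq-eta}
\delta'\eta+R(\eta)=0,\qquad\delta''\eta+\delta'J\eta+R(\eta,J\eta)=-\eps R_b.
\end{equation}
By~\eqref{eq-J}, the last component of the second equation is $2\delta'^*\eta+\mu(\eta,J\eta)=-\eps\mu_b$.

Let $s=\max(\|\eta\|,\sqrt\eps)$. Along a subsequence $\eta/s\to\xi$ and $\eps/s^2\to\sigma$, with $(\xi,\sigma)\neq0$. Dividing the equations by $s$ gives $\delta'\xi=0$ and $\delta'^*\xi=0$. So $\xi\in\cH$ by Lemma~\ref{lem-kahler}(1). Taking classes in~\eqref{eq-eta} and dividing by $s^2$ gives
\begin{equation}\label{eq-xi}
[R(\xi)]=0,\qquad[R(\xi,J\xi)]=-\sigma[R_b].
\end{equation}
In particular $(W,\xi)$ is a $Q$-module. If $\sigma=0$, then~\eqref{eq-class} and~\eqref{eq-proj} show that it is semisimple. This forces $\xi=0$, a contradiction. So $\sigma>0$. After rescaling we have $\sigma=1$ and $\xi=(U_\xi,D_\xi)=\lim\eta/\sqrt\eps$.

\textit{Step 3: $(W,\xi)$ is the standard module.} Apply~\eqref{eq-UD} to $zx_\eps$ and take the coefficient of $z_0z_1$. For $w\in N^G$ this gives
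\[\|U_\eps^*w\|^2=\|D_\eps w\|^2+\eps b(G)\|w\|^2.\]
If $w\in L_G^G\otimes W_G$, then $U^*w=0$, because $L_G$ has no weights below $G$. Dividing by $\eps$ and passing to the limit, we get
\begin{equation}\label{eq-positive}
\|U_\xi^*w\|^2\geq b(G)\|w\|^2\qquad(w\in L_G^G\otimes W_G).
\end{equation}
For $G\neq\varnothing$ this has two consequences. The images of the arrows of $\xi$ span $W_G$, and no nonzero vector of $W_G$ is killed by all arrows of $J\xi$.

By the first, $(W,\xi)$ is generated by the line $W_\varnothing$. The projective module $Q1_\varnothing$ is $\Delta_\varnothing$, which has the same composition factors as $W$. So $(W,\xi)\cong Q1_\varnothing$. Let $\Gamma\in\h$ act by $j$ on the degree $j$ part $W_j$. Then $[\Gamma,\xi]=\xi$.

\textit{Step 4: $J\xi$ has degree $-1$.} By~\eqref{eq-adjoint} and~\eqref{eq-leibniz},
\[\|[\Gamma,\xi]\|^2-\|[\Gamma,J\xi]\|^2=\tr\big(\mu(\xi,J\xi)[\Gamma,\Gamma^*]\big).\]
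By~\eqref{eq-xi} and~\eqref{eq-class} the right side is $-\tr(\mu_b[\Gamma,\Gamma^*])$. This is zero, since $\mu_b$ is central in $\g$. So $\|[\Gamma,J\xi]\|=\|J\xi\|$. Cyclicity of the trace gives
\[\langle[\Gamma,J\xi],J\xi\rangle=-\langle[\Gamma,\xi],\xi\rangle=-\|J\xi\|^2.\]
This is the equality case of the Cauchy--Schwarz inequality, so $[\Gamma,J\xi]=-J\xi$.

\textit{Step 5: the deformed modules.} Put $\xi'=-J\xi\in\cH$. By~\eqref{eq-xi},~\eqref{eq-real} and~\eqref{eq-J},
\[ [R(\xi)]=[R(\xi')]=0,\qquad[R(\xi,\xi')]=[R_b].\]
Next, $[R_\gamma]=0$ for every $\gamma\in V$. Indeed, by Theorem~\ref{thm-metric} there is another metric for which $x$ is harmonic of type $(a,\gamma)$, and this shows that $R_\gamma\in\delta'\cX$. Set $\tau_0=0$ and $\tau_i=\tilde a_i-a_i$. By hypothesis $\tau-tb$ is a polynomial in $t$ with coefficients in $V_\C$, so $[R_\tau]=t[R_b]$. We therefore have two nilpotent $\widetilde Q$-modules
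\[ X=(W\otimes\C[t]/t^n,\ \xi+t\xi',\ \tau),\qquad Y=(W\otimes\C[t]/t^n,\ t\xi+\xi',\ \tau),\]
each with a commuting action of $t$. By Step 4, the map $t^\Gamma:X\to Y$ is a homomorphism.

Note that the $\emptyset$-weight space of $\Psi X$ is the component of $X$ at the vertex $\varnothing$. By Step 3, $\Psi X$ is generated over $S_{\C[t]/t^n}(M,\tilde a)$ by one vector of weight $\varnothing$. Comparing dimensions, $\Psi X$ is the standard module for $\tilde a$.

Every nonzero $t$-stable submodule of $Y$ contains a nonzero vector killed by $t$ and by all arrows. By the second consequence of~\eqref{eq-positive}, this vector lies at the vertex $\varnothing$. The map $t^\Gamma$ is the identity at that vertex. Hence $\ker t^\Gamma$ is the largest $t$-stable submodule of $X$ that vanishes at $\varnothing$, and so $\Psi(\ker t^\Gamma)$ is the radical of the form. The image of $\ker t^\Gamma$ in $X/tX=W$ is $\bigoplus_{j\geq n}W_j=\rad^nW$.
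\end{proof}

%%%%%%%%%%
\section{Large characteristic}\label{sec-modular}
%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm-modular}]
(1) Only finitely many sets of resonant pairs occur over $\C$. Each is cut out by rational linear equations and inequations, so we may choose an integral weight representing it. The algebra $S_k(M,a)$ and its standard modules have fixed dimensions, and their structure constants are integer polynomials in $a$. The resolutions of Section~\ref{sec-linear} have length at most $\rho(M)$ and terms of bounded dimension.

Theorem~\ref{thm-main} is therefore a first order sentence in the language of fields. So is the assertion that every weight has one of the listed sets of resonant pairs, together with the polynomials $d_{FG}$ that its representative has over $\C$. A sentence true in $\C$ is true in all algebraically closed fields of large enough characteristic.

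(2) It is enough to work over $\mathbb F_\ell$ and to compare the $n$th terms of the two filtrations for $1\leq n\leq\dim\Delta_F$. The $n$th Jantzen term is the image of the radical of the form over $\Z/\ell^n$.

Suppose there are counterexamples $(\ell_j,m^{(j)})$ with $\ell_j\to\infty$. Passing to a subsequence, we may assume that $F$, $n$ and the resonant pairs of $m^{(j)}$ modulo $\ell_j$ do not depend on $j$. Contracting, we take $F=\varnothing$. Let $\Lambda$ be the smallest saturated set containing $\varnothing$. For $G\in\Lambda$, the number $m^{(j)}(G)/\ell_j$ is an integer between $0$ and $|E|$, so we may assume that it too is independent of $j$. It then equals $b(G)$, where $b=m^{(1)}/\ell_1\in\mathbb Q^E_{>0}$.

Let $A$ be a nonprincipal ultraproduct of the rings $\Z/\ell_j^n$. It is a local ring whose maximal ideal is generated by $t=(\ell_j)_j$, and $t^n=0\neq t^{n-1}$. Its residue field $K$ has characteristic zero and cardinality at most that of $\C$. Hence $A\cong K[t]/t^n$ by Cohen's structure theorem, and $K$ embeds in $\C$.

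The weight $\tilde a=(m^{(j)})_j\in A^E$ satisfies $\tilde a(G)=tb(G)$ for $G\in\Lambda$, and its reduction has the same resonant pairs as each $m^{(j)}$ modulo $\ell_j$. So Theorem~\ref{thm-arc} applies after extending scalars to $\C$. Both sides of its conclusion commute with field extension, so the conclusion holds over $A$. It is a first order statement about $(A,\tilde a)$. By \L o\'s's theorem it holds for some $(\Z/\ell_j^n,m^{(j)})$, a contradiction.
\end{proof}

%%%%%%%%%%
\section{Hypertoric varieties}\label{sec-hypertoric}
%%%%%%%%%%

We present a unimodular arrangement, with repeated hyperplanes allowed, by a saturated lattice $X\subseteq\Z^E$. The hyperplanes are the zero sets of the coordinates on $X_\C$. Let $T$ be the torus with character lattice $X$, and let $K$ be the kernel of $(\C^\times)^E\to T$. Then
\[\M=\{(z,w)\in T^*\C^E\mid(z_iw_i)_i\in X_\C\}/\!/K,\qquad\C[\M]=\bigoplus_{\lambda\in X}\C[X_\C]\,r^\lambda,\]
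where $r^\lambda=\prod_{\lambda_i>0}z_i^{\lambda_i}\prod_{\lambda_i<0}w_i^{-\lambda_i}$.

Each point of $\M$ is represented by a unique closed $K$-orbit. The set of $i$ for which $z_i=w_i=0$ on this orbit is a flat $F$, and this defines the stratification by all flats~\cite{PW}. The stabilizer of the point is the image $T_F$ of $(\C^\times)^F$ in $T$. It is connected and it determines $F$.

We use two known results. Braden and Mautner~\cite{BM1,BM2} identify modules over their algebra $\check R_k(M)$ with the $T$-equivariant perverse sheaves on $\M$ that are constructible for the stratification by cyclic flats (see~\cite[Remark 1.5]{Mau}). If every flat of $M$ is cyclic, then $\check R_k(M)\cong S_k(M)$ by~\cite[Theorem 11.4]{Mau}.

\begin{proof}[Proof of Theorem~\ref{thm-hypertoric}]
Choose an integer $m\geq2$ that is invertible in $k$, and repeat every hyperplane $m$ times. The new arrangement is unimodular. Let $M'$ be its matroid and $\M'$ its hypertoric variety. Every flat of $M'$ is cyclic, so the theorem holds for $M'$ by the results just quoted. Rescaling the arrows $d_e$ by $m$ gives $S_k(M')\cong S_k(M)$. It remains to compare sheaves on $\M$ and $\M'$.

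The diagonal map $T^*\C^E\to(T^*\C^E)^m$ induces a morphism $\pi:\M\to\M'$. On functions it is the identity on $\C[X_\C]$ and sends $r^\lambda$ to $r^{m\lambda}$. So $\pi$ is the quotient by the $m$-torsion subgroup $T[m]$, and it is equivariant for the $m$th power map of $T$. Comparing stabilizers, the preimage of each stratum of $\M'$ is the corresponding stratum of $\M$. Stabilizers are constant on strata, so $\pi$ is a covering over each stratum.

Thus $\pi^*$ and $(\pi_*\,\cdot\,)^{T[m]}$ are adjoint functors between the equivariant derived categories of complexes constructible for these stratifications. Taking invariants is exact, because $m$ is invertible in $k$. The stabilizer in $T[m]$ of a point lies in the connected group $T_F$, so it acts trivially on the stalk cohomology of any $T$-equivariant complex. The unit and the counit are therefore isomorphisms on stalks, and the functors are inverse equivalences. Since $\pi$ is finite, $(\pi_*\,\cdot\,)^{T[m]}$ is exact for the perverse $t$-structures. So it restricts to an equivalence of the categories of perverse sheaves.
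\end{proof}

\end{document}
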